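\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\PP}{\mathbf P}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\mathcal{E}nd\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rank}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf \S\,#1}\par\nobreak\noindent}
\newcommand{\num}[1]{\par\medskip\noindent #1)\ }
\newcommand{\stat}[2]{\par\medskip\noindent #1)\,\underline{#2}:\ }
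\newcommand{\pf}{\par\smallskip\noindent\underline{Proof}:\ }
\newcommand{\qed}{\hfill$\clubsuit$\par}

\begin{document}

\begin{center}
{\Large Non-Instanton Components In Characteristic Two\\[3pt] Are Non-Reduced.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
{\sl \underline{Abstract}. In characteristic two, we prove that a component of the
moduli scheme of stable rank two bundles on $\PP^3$ is generically reduced only if its
general member satisfies the instanton condition $H^1(\E(-2))=0$. This holds for
$c_1=0,-1$ and for every $c_2$. It follows that the smooth points of the moduli scheme
are exactly the bundles satisfying this condition. When $c_1=0$, the local ring at every
other point has nilpotents.}

\bigskip\noindent\underline{\bf Introduction}

\medskip
Let $\MM(c_1,n)$ be the moduli scheme of stable rank two bundles on $\PP^3$ with
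$c_1=0$ or $-1$ and $c_2=n$, over an algebraically closed field of characteristic two.
We say that such a bundle $\E$ is of \emph{instanton type} if $H^1(\E(-2))=0$. For
$c_1=0$ these are the mathematical instantons. Rao [R, Theorems 2.4 and 2.5] proved that
$H^2(\End\E)=0$ if and only if $\E$ is of instanton type. So these bundles are smooth
points of the moduli scheme. His theorem leaves the scheme structure at the remaining
points open, because a moduli scheme can be smooth at a point where the obstruction space
is not zero. Rao found one non-reduced component, in $\MM(0,3)$, and voiced the
expectation that most components are non-reduced.

We will show that every component which contains no bundle of instanton type is
generically non-reduced (Theorem 4.1). No assumption is made on the Chern classes, the
spectrum or the monad. Consequently $\MM(c_1,n)$ is smooth at $\E$ if and only if $\E$ is
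of instanton type (Theorem 4.2). When $c_1=0$, even reducedness of the local ring forces
$\E$ to be an instanton (Theorem 4.3).

We know of no earlier result on this question beyond Rao's example. In characteristic
zero, non-reduced components of moduli of rank two sheaves on $\PP^3$ have been found for
particular Chern classes by Kleppe [K], Lavrov [L], and Jardim and Muniz [J-M]. Rao's
example comes from comparing the dimension of an explicit family with that of the tangent
space. Since the components of $\MM(c_1,n)$ have not been classified, we need a different
method. We use the extension class $\alpha$ of
$$0\to F^*\E\to S^2\E\to\wedge^2\E\to0 .$$
This is the sequence on which [R] rests, and its class is the case $p=2$ of a
characteristic class studied by Petrov [P]. The derivative of $\alpha$ in a family is the
Kodaira--Spencer map. On a reduced component, $\alpha$ therefore behaves like a list of
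forms with indeterminate coefficients. On the other hand, the monad of $\E$ writes these
forms as short sums of products. We show that the two facts are compatible only for
bundles of instanton type. The argument is in the spirit of the infinitesimal
Noether--Lefschetz theory of Griffiths and Harris [G-H].

The first section collects facts about monads, a quartic form attached to a monad, and
local cohomology. In section two we differentiate $\alpha$, and deduce that on a reduced
component the quartic form vanishes in a range of degrees. In section three we study the
module presented by half of the columns of the monad, and derive the instanton condition.
The last section gives the applications to the moduli scheme.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\sect{1}
Throughout, $k$ is algebraically closed of characteristic two, all rings have
characteristic two, and $F$ is the absolute Frobenius. For $\mathcal V$ locally free, we
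regard $F^*\mathcal V$ as the subsheaf of $S^2\mathcal V$ spanned by the squares. It is
the kernel of $S^2\mathcal V\to\wedge^2\mathcal V$.

\num{1.1}
Let $K$ be a finitely generated extension field of $k$. Put $S=K[X_0,\dots,X_3]$,
$\fm=(X_0,\dots,X_3)$ and $U=\Spec S\setminus\{\fm\}$. Sheaves on $\PP^3_K$ are viewed as
graded sheaves on $U$, and a free $S$-module is identified with its sheaf on $U$.

Let $\E$ be a rank two bundle on $\PP^3_K$ with $c_1=0$ or $-1$, and put
$$\eps=-c_1/2\in\{0,\tfrac12\}.$$
We give $H^i(\E(l))$ the degree $l-\eps$. With this convention there is an isomorphism
$\wedge^2\E\cong\OO_U$ of degree zero, and we fix one. Put $M=H^1(U,\E)$. If
$H^1(\E(-2))\ne0$, then $M$ has a minimal generator of degree $\le-2$.

The bundle $\E$ is the homology of a minimal monad
$$0\to L_{-1}\to L_1\xrightarrow{\ A\ }L_0\to0$$
of graded free modules ([B-H], [R, 1.4]). Here $L_0\to M$ and
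$L_{-1}^\vee\to H^1(U,\E^\vee)$ are minimal free covers, $M=\coker A$, and both matrices
have entries in $\fm$. We write $\bar v=A(v)$. The self-duality of the monad is well
known, but in characteristic two we need to know that it can be taken alternating.

\stat{1.2}{Lemma}
There is a non-degenerate alternating form $\omega$ of degree zero on $L_1$ which induces
the given form on $\E$ and identifies $L_{-1}\to L_1$ with $A^\vee:L_0^\vee\to L_1^\vee$.

\pf
Let $\KK$ be the kernel of $A$ on $U$. From
$$0\to\wedge^2L_1/\wedge^2\KK\to L_1\otimes L_0\to S^2L_0\to0$$
and $H^1(U,\OO)=H^2(U,\OO)=0$ we get $\Ext^1(\wedge^2L_1/\wedge^2\KK,\OO)=0$. So
$\wedge^2\KK\to\wedge^2\E=\OO$ extends to a map $\omega:\wedge^2L_1\to\OO$ of degree
zero. As $\omega(L_{-1},\KK)=0$, it gives a morphism from the monad to its dual, inducing
$\E\cong\E^\vee$. The map $L_0\to L_{-1}^\vee$ is an isomorphism by minimality, and so is
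its transpose $L_{-1}\to L_0^\vee$. Hence $L_1\to L_1^\vee$ is an isomorphism.\qed

\smallskip
Let $r=\rk L_0$. Then $L_1$ has a homogeneous symplectic basis $a_j,b_j$
($1\le j\le r+1$), with $\deg a_j+\deg b_j=0$. Any homogeneous basis of a Lagrangian
direct summand can be used as the $a_j$. The fact that the monad is a complex reads
\begin{equation}
\sum_j\bar a_j\wedge\bar b_j=0\quad\text{in }\wedge^2L_0. \tag{$*$}
\end{equation}

\num{1.3}
Let $B$ be any ring, let $L_1=B^{2r+2}$ carry the standard symplectic form, and let
$A:L_1\to L_0=B^r$ satisfy $(*)$. Let $U_A\subset\Spec B$ be the open set on which $A$ is
onto, and let $\KK$ be the kernel there. The form $\omega|_\KK$ comes from the rank two
bundle $\KK/\KK^\perp$. So the Pfaffian
$$\Pf(v_1,\dots,v_4)=\omega(v_1,v_2)\omega(v_3,v_4)+\omega(v_1,v_3)\omega(v_2,v_4)
+\omega(v_1,v_4)\omega(v_2,v_3)$$
vanishes on $\wedge^4\KK$. On $U_A$ there is the exact Koszul sequence
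$$0\to\wedge^4L_1/\wedge^4\KK\to\wedge^3L_1\otimes L_0\to\wedge^2L_1\otimes S^2L_0
\to L_1\otimes S^3L_0\to S^4L_0\to0 .$$
Its iterated connecting homomorphism, followed by $\Pf$, is a $B$-linear map
$$T:S^4L_0\to H^3(U_A,\OO).$$
It kills the image of $L_1\otimes S^3L_0$ and is compatible with base change. For the
monad of $\E$ it is homogeneous of degree zero. One may think of $T$ as an analogue of
the Scorza quartic of a theta characteristic [D-K]. We need one formula for it, which is
a version of the transformation law for residues.

\stat{1.4}{Lemma}
For the monad of $\E$, let $f_0,\dots,f_3$ be a homogeneous system of parameters of $S$.
Suppose that $v_1,\dots,v_4\in L_1$ satisfy $\bar v_i=\sum_jf_jv_{ij}$ with
$v_{ij}\in L_0$. Then
$$T(\det(v_{ij}))=\Big[\frac{\Pf(v_1,\dots,v_4)}{f_0f_1f_2f_3}\Big].$$
In particular, if $T(\det(v_{ij}))=0$ then $\Pf(v_1,\dots,v_4)\in(f_0,\dots,f_3)$.

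\pf
Over the symmetric algebra of $L_0$, the exterior powers of $(v_{ij})$ map the Koszul
complex of the $\bar v_i$ to that of the $f_j$. By self-duality of Koszul complexes, the
transpose is a map in the other direction, given on the $i$-th term by the minors of size
$4-i$. Thus the Koszul complex of the $f_j$ over $S$ maps to the sequence of (1.3). On
the left end $1\mapsto v_1\wedge\dots\wedge v_4$, and on the right end
$1\mapsto\det(v_{ij})$. The connecting homomorphism of the former complex takes $1$ to
$[1/f_0f_1f_2f_3]$, and the formula follows by naturality.\qed

\num{1.5}
Let $\D=\Der_k(S)$. It is a graded free module, generated by $\Der_k(K)$ in degree $0$
and by the $\partial/\partial X_i$ in degree $-1$. For a prime $\fp$ of height $\kappa$,
let $\NN=\Hom(\fp/\fp^2,k(\fp))$ be the normal space, of dimension $\kappa$. Restriction
of derivations to $\fp$ gives a linear map
$$\rho:\D_\fp\to\NN .$$
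It is onto, because $k(\fp)$ is separable over the perfect field $k$. We do not need
$k(\fp)$ to be separable over $K$.

Let $\kappa=1$ or $2$, and put $H=H^\kappa_\fp(S)$. By the Cousin complex of $S$, the
module $H$ embeds in $H_\fp$ and is the intersection of the $H_\fq$, where
$\fq\supset\fp$ has height $\kappa+1$. If $t_1,\dots,t_\kappa$ generate $\fp S_\fp$, we
identify $\wedge^\kappa\NN$ with the socle of $H_\fp$ by
$$\nu_1\wedge\dots\wedge\nu_\kappa\mapsto[\det(\nu_i(t_j))/t_1\cdots t_\kappa].$$
The next lemma is a form of the classical fact that Jacobians lie in the conductor. We
prove it with Atiyah classes and traces with supports, as in [A-L] and [B-F].

\stat{1.6}{Lemma}
Let $\fq\supset\fp$, and let $C$ be the normalization of $(S/\fp)_\fq$. For $h\in C$ and
$D_1,\dots,D_\kappa\in\D_\fq$, the element
$h\,\rho(D_1)\wedge\dots\wedge\rho(D_\kappa)$ lies in $H_\fq$.

\pf
The ring $C$ is a finite module over $R=S_\fq$. Take a finite free resolution, with
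matrices $d$. Differentiating $d^2=0$ shows that $D_i(d)$ defines a class
$\theta_i\in\Ext^1_R(C,C)$. Differentiating a comparison map shows that the class is
independent of the resolution. The perfect complex $\mathrm{RHom}(C,C)$ is supported on
$V(\fp)$, so its trace map to $R$ factors uniquely through $\mathrm R\Gamma_\fp R$. This
gives a map $\Ext^\kappa_R(C,C)\to H_\fq$ which commutes with localization. Apply it to
$h\theta_1\cdots\theta_\kappa$.

To compute the result, localize at $\fp$, where $C$ becomes $k(\fp)$, and use the Koszul
resolution on the $t_j$. Then $\theta_i$ is contraction with $(D_it_j)_j$, so the product
of the $\theta_i$ is the map $\det(D_it_j)$ from the last term to the first. It comes
from $\Ext^\kappa(k(\fp),S_\fp)$, on which the trace is the natural map to $H_\fp$. So
the trace is $h\,[\det(D_it_j)/t_1\cdots t_\kappa]$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
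\sect{2}
Let $R$ be a $k$-algebra and let $\E$ be a rank two bundle on $\PP^3_R$, with
$\wedge^2\E$ trivialized as in (1.1). Let $\alpha(\E)\in H^1(F^*\E)_0$ be the class of
$0\to F^*\E\to S^2\E\to\OO\to0$. A derivation $\delta$ kills squares, so it acts on every
Frobenius pull-back by $\delta(f\otimes v)=\delta f\otimes v$. We let
$\delta\in\Der_k(R)$ act with $\delta X_i=0$.

There is a surjection $\End\E\cong\E\otimes\E\to S^2\E$ with kernel $\OO$. In terms of a
frame with $s\wedge t=1$, it is $\theta\mapsto\theta(s)t+s\theta(t)$. When $R=K$ is a
field, the two exact sequences give
$$H^1(\PP^3_K,\End\E)\cong H^1(S^2\E)_0\cong H^1(F^*\E)_0/K\alpha(\E).$$

\stat{2.1}{Lemma}
For $\delta\in\Der_k(R)$, the class $\delta\alpha(\E)$ and the Kodaira--Spencer class of
$\delta$ have the same image in $H^1(S^2\E)$.

\pf
Take homogeneous local frames $s_i,t_i$ with $s_i\wedge t_i=1$. Then $\alpha(\E)$ is
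given by the cocycle $\alpha_{ij}=s_it_i+s_jt_j$. Let $\nabla_i$ be the lift of $\delta$
to $\E$ which kills $s_i$ and $t_i$. The Kodaira--Spencer cocycle is
$\theta_{ij}=\nabla_i+\nabla_j$. On $F^*\E\subset S^2\E$, the operator $\nabla_i$ acts as
$\delta$. Hence
$\delta\alpha_{ij}=\nabla_i(s_jt_j)=\theta_{ij}(s_j)t_j+s_j\theta_{ij}(t_j)$.\qed

\smallskip
Return to the monad of (1.1) and a symplectic basis of $L_1$. By $(*)$, the element
$$\alpha=\sum_j\bar a_j\bar b_j\in S^2L_0$$
lies in $F^*L_0$. It has degree zero.

\stat{2.2}{Lemma}
There is an isomorphism $F^*M=\coker F^*A\cong H^1(U,F^*\E)$, compatible with
derivations, which takes $\alpha$ to $\alpha(\E)$.

\pf
Let $\mathcal C=L_1/L_0^\vee$, so that $0\to\E\to\mathcal C\to L_0\to0$ is exact on $U$.
We have $H^1(U,F^*\mathcal C)=0$, and $F^*L_1$ maps onto $H^0(U,F^*\mathcal C)$. So the
connecting homomorphism of the pulled back sequence gives the isomorphism.

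Let $z\in S^2\mathcal C$ be the image of $\sum a_jb_j$. The bivector $\sum a_j\wedge b_j$
does not depend on the symplectic basis. Computing it in a local basis in which
$a_1,\dots,a_r$ span $L_0^\vee$, we see that its image in $\wedge^2\mathcal C$ is
$s_i\wedge t_i$. So $z+s_it_i$ is a local section of $F^*\mathcal C$. It lifts $\alpha$,
and the coboundary of these lifts is $\alpha_{ij}$.\qed

\stat{2.3}{Definition}
The bundle $\E$ on $\PP^3_K$, with its trivialization of $\wedge^2\E$, is \emph{generic}
if the map $\Der_k(K)\to(F^*M)_0$, $\delta\mapsto\delta\alpha$, is onto.

\smallskip
This property is preserved by adjoining indeterminates to $K$. Suppose that the
Kodaira--Spencer map $\Der_k(K)\to H^1(\End\E)$ is onto. By (2.1), the $\delta\alpha$
span $(F^*M)_0$ modulo $\alpha$. Adjoin an indeterminate $t$ and rescale the
trivialization so that $\alpha$ becomes $t\alpha$. Then $\partial/\partial t$ supplies
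the missing direction, and $\E$ is generic over $K(t)$.

\num{2.4}
In the setting of (1.3), let $P=B[e_1,\dots,e_r]$ be the symmetric algebra of $L_0$. Let
$\fa\subset P$ be the ideal generated by the $\bar v^2$, $v\in L_1$. Let $\gamma_i$ be
the $i$-th elementary symmetric function of the products $\bar a_j\bar b_j$, so that
$\gamma_0=1$ and $\gamma_1=\alpha$.

Define a $B$-linear map $\tau:P_8\to H^3(U_A,\OO)$ by $\tau(\mu^2)=F^*T(\mu)$ for each
monomial $\mu$ of degree four in the $e_i$, and by $\tau=0$ on monomials which are not
squares. Thus $\tau$ is the projection of $P_8$ onto $S^4(F^*L_0)$, followed by the
quartic form of $F^*A$. The projection is linear over $B[e_1^2,\dots,e_r^2]$. Hence
$\tau$ kills $\fa\cap P_8$, and $\tau(u^2)=F^*T(u)$ for all $u\in P_4$.

\stat{2.5}{Lemma}
$\tau(u\gamma_3)=0$ for every $u\in P_2$.

\pf
By base change, we may take $B$ to be the polynomial ring over $\mathbf F_2$ in the
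entries of $A$, modulo the $\binom r2$ equations $(*)$. These equations say that the row
space of $A$ is isotropic. So the locus in $\Spec B$ where $A$ has rank $j$ has dimension
$$d_j=j(2r+2-j)-\tbinom j2+rj .$$
We have $d_j-d_{j-1}=3(r-j)+4$ and $d_r=r(2r+2)-\binom r2$. Therefore $B$ is a complete
intersection. The complement $\Sigma$ of $U_A$ has codimension $4$, and the locus $Z$ of
rank $\le r-2$ is empty or has codimension $11$. As $B$ is Cohen--Macaulay, the submodule
of $H^3(U_A,\OO)=H^4_\Sigma(B)$ supported on $Z$ is $H^4_Z(B)=0$. So it is enough to show
that $\gamma_3\in\fa$ after localizing $B$ at a prime outside $Z$.

The map $A$ induces an algebra map $\wedge^\bullet L_1\to P/\fa$. Under it, $\gamma_3$ is
the image of the third divided power of the bivector $\sum a_j\wedge b_j$. This divided
power is independent of the symplectic basis, since its coordinates in any basis are the
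$6\times6$ Pfaffians of the bivector. At a prime outside $Z$, some $r-1$ rows of $A$
give, through $\omega$, a basis of an isotropic direct summand of $L_1$ which is killed
by $A$. Use these as $a_1,\dots,a_{r-1}$. At most two of the products $\bar a_j\bar b_j$
are then non-zero, so the image of the third divided power vanishes.\qed

\stat{2.6}{Proposition}
Let $\E$ be generic. If $x,y_1,y_2,y_3\in L_0$ are homogeneous, with $\deg x\le-2$ and
$\deg y_i\le0$, then $T(xy_1y_2y_3)=0$.

\pf
Let $\delta\in\Der_k(K)$ act on $P$ and on $H^3(U,\OO)$ through the coefficients. It
preserves $\fa$. It commutes with $\tau$, because the coefficients of $F^*T(\mu)$ are
squares. Since $\bar a_j\bar b_j\,\delta(\bar a_j\bar b_j)\in\fa$, we have
$$\delta\gamma_i\equiv\gamma_{i-1}\,\delta\alpha\pmod\fa .$$
Let $g_i$ be any monomial of degree $-2\deg y_i$ in $X_0,\dots,X_3$, and put
$z_i=g_iy_i^2\in(F^*L_0)_0$. Every $\delta$ kills $x^2$ and the $z_i$. As $\E$ is
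generic, there are $\delta_i$ with $\delta_i\alpha\equiv z_i$ modulo $\fa$. Applying
$\delta_1,\delta_2,\delta_3$ in turn to $\tau(x^2\gamma_3)=0$, we get
$$0=\tau(x^2z_1z_2z_3)=g_1g_2g_3\,F^*T(xy_1y_2y_3).$$
Put $d=-2\sum\deg y_i$. Then $F^*T(xy_1y_2y_3)$ is an element of $H^3(U,\OO)$ of degree
$\le-4-d$ which is killed by all monomials of degree $d$. Such an element is zero.
Finally, $F^*$ is injective on $H^3(U,\OO)$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\sect{3}
In this section $\E$ is generic, and we will show that $H^1(\E(-2))=0$. Stability plays
no role. We may adjoin indeterminates to $K$ whenever we wish.

\num{3.1}
Sort a homogeneous basis of $L_0$ and a homogeneous symplectic basis of $L_1$ by degree:
$$\begin{array}{ll}
L_0=N'\oplus N''\oplus Q, &\text{with degrees }\le-2,\ \text{in }(-2,0],\ >0
\text{ respectively};\\[2pt]
L_1=I\oplus W\oplus I', &\text{with degrees }<-1,\ \text{in }[-1,1],\ >1
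\text{ respectively}.
\end{array}$$
Put $N=N'\oplus N''$, $m=\rk N''$ and $2w=\rk W$. Our aim is to prove that $N'=0$.
Minimality of the monad gives
$$A(I)\subset\fm N',\qquad A(W)\subset\fm N,$$
and shows that $Q^\vee\subset L_0^\vee$ maps into $I$, as a subbundle on $U$. By (2.6),
\begin{equation}
T(N'\cdot N\cdot N\cdot N)=0. \tag{$**$}
\end{equation}

We keep the basis vectors $a_j\in I$, $b_j\in I'$ ($j>w$) fixed, and allow the symplectic
basis $a_j,b_j$ ($j\le w$) of $W$ to vary. Call the basis \emph{admissible} if
$\deg a_j\le0$ for all $j$, except that $a_1\in W$ may have degree $\eps$. (The exception
is needed only in (3.8), when $c_1=-1$.) Let $\Lambda$ be the span of $a_1,\dots,a_w$,
and put
$$G=\coker(I\oplus\Lambda\to N),\quad G'=\coker(I\to N'),\quad
G''=\coker(\Lambda\to N'').$$
There is an exact sequence $G'\to G\to G''\to0$. Having degree zero, $\alpha$ lies in
$F^*N$. Call an admissible basis \emph{general} if $\delta\mapsto\delta\alpha$ maps
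$\Der_k(K)$ onto $(F^*G)_0$. In this case the $S$-linear map
$$\D\to F^*G,\qquad D\mapsto D\alpha,$$
is onto in all degrees $\ge0$, and hence at every prime other than $\fm$.

Any admissible basis can be made general. For each $j$ with $\deg b_j\le0$, replace $a_j$
by $a_j+h_jb_j$, where $h_j$ is a form of degree $-2\deg b_j$ whose coefficients are new
indeterminates. This adds $\sum h_j\bar b_j^2$ to $\alpha$. The derivatives of $\alpha$
with respect to the new indeterminates span the kernel of $(F^*G)_0\to(F^*M)_0$, and
(2.3) does the rest.

In (3.2)--(3.7), the basis is general.

\stat{3.2}{Lemma}
Let $\fp\ne\fm$ be a homogeneous prime of height $\kappa$, and let
$V=G\otimes k(\fp)$. There is a linear surjection $\varphi:\NN\to F^*V$ with
$\varphi(\rho(D))=D\alpha$. Hence $\dim V\le\kappa$. In particular $G$ is a torsion
module, and $N$ is generated in degrees $\le-1$.

\pf
The map $L_0\to N\to V$ kills every $\bar a_j$. So $\alpha$ goes to zero in $S^2V$, and
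therefore in the subspace $F^*V$. Thus $\alpha=\sum t_i\alpha_i$ in $(F^*G)_\fp$, with
$t_i\in\fp$, and $D\alpha\equiv\sum D(t_i)\alpha_i$ modulo $\fp$. This defines $\varphi$,
which is onto because the basis is general. The case $\fp=0$ shows that $G$ is torsion.

For the last statement, use a general basis with all $\deg a_j\le0$. The $\bar a_j$ then
involve only generators of degree $\le-1$, and any other generator of $N$ would give a
free summand of $G$.\qed

\stat{3.3}{Lemma}
In (3.2), suppose that $1\le j=\dim V\le\kappa\le2$. If $j=\kappa$, put $d=0$. If $j=1$
and $\kappa=2$, fix $D_2\in\D$, homogeneous of degree $d$, with $\varphi(\rho(D_2))=0$.
Then the formula
$$\iota(D_1\alpha\wedge\dots\wedge D_j\alpha)=\rho(D_1)\wedge\dots\wedge\rho(D_\kappa)$$
defines a linear map $\iota$ from $\wedge^jF^*V=(\wedge^jV)^{\otimes2}$ to
$\wedge^\kappa\NN$. It induces a homogeneous map of degree $d$
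$$\wedge^jG\otimes\wedge^jG\to H=H^\kappa_\fp(S),$$
which is non-zero if $j=\kappa$.

\pf
If $j=\kappa$, then $\varphi$ is an isomorphism and $\iota=\wedge^j\varphi^{-1}$.
Otherwise $\ker\varphi$ is a line containing $\rho(D_2)$, so exterior multiplication by
$\rho(D_2)$ factors through $\varphi$. In both cases the defining formula shows that
$\iota$ has degree $d$.

It remains to see that $\wedge^jG\otimes\wedge^jG$ goes into $H_\fq$ for each
$\fq\supset\fp$ of height $\kappa+1$. Let $u,u'\in\wedge^jV$ come from exterior products
of basis vectors of $N$. As $\fq\ne\fm$, we can write $u\otimes u=F^*u$ as
$D_1\alpha\wedge\dots\wedge D_j\alpha$ with $D_i\in\D_\fq$, and likewise for $u'$. The
normalization $C$ of $(S/\fp)_\fq$ is a Dedekind domain, so
$u\otimes u'\in C\,(u\otimes u)+C\,(u'\otimes u')$. Now use (1.6).\qed

\stat{3.4}{Lemma}
The support of $G$ has codimension at least two.

\pf
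Suppose that it contains a homogeneous prime $\fp=(g)$ of height one. By (3.3), there is
a non-zero map $G\otimes G\to g^{-1}S/S$ of degree zero. Lift it to
$N\otimes N\to g^{-1}S$. The relations of $G\otimes G$ are generated in degrees
$\le\eps-1<0$ and are sent into $S$, so they are sent to zero. The lift then factors
through the torsion module $G\otimes G$, hence vanishes. This is a contradiction.\qed

\stat{3.5}{Lemma}
Let $\fp\in\Supp G$ have height two, and let $H=H^2_\fp(S)$.
\par(i) Every homogeneous map $G\otimes G\to H$ of degree $\le-2$ is zero.
\par(ii) If $G'$ is torsion, every homogeneous map $G'\otimes G\to H$ of degree $\le1$ is
zero.

\pf
By (3.4), $\Ext^2(G,S)=\Hom(G,H^2_{\Supp G}(S))$, and this contains $\Hom(G,H)$. The
latter has no $\fm$-torsion, so it embeds in $H^0(U,\mathcal Ext^2(G,\OO))$.

The bundle $\mathcal V=(I\oplus\Lambda)/Q^\vee$ on $U$ has rank $\rk N+1$. The kernel of
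$\mathcal V\to N$ is reflexive of rank one, so it is $L^\vee$ for a graded free module
$L$ of rank one. Dualizing and using (3.4), we get an exact sequence on $U$,
$$0\to N^\vee\to\mathcal V^\vee\to L\to\mathcal Ext^2(G,\OO)\to0 .$$
We also have $0\to\mathcal V^\vee\to(I\oplus\Lambda)^\vee\to Q\to0$. Let $\mathcal J$ be
the image of $\mathcal V^\vee$ in $L$. Two facts follow.
\par(a) $H^1(U,\mathcal J)$ is a quotient of $Q$. So sections of $\mathcal Ext^2(G,\OO)$
of degree $\le0$ lift to $L$.
\par(b) $J=H^0(U,\mathcal J)$ is a subquotient of $(I\oplus\Lambda)^\vee$. So $J$
vanishes in negative degrees, unless $\deg a_1=\frac12$. In that case its negative part
has dimension $\le1$ and lies in degree $-\frac12$.

\smallskip
In case (i) we are given a map $G\to\Hom(G,H)$. By (a) it lifts to $\theta:N\to L$. The
$\theta(\bar a_j)$ are elements of $J$ of degree $\le\eps-2$, so they vanish by (b). Then
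$\theta$ factors through the torsion module $G$, and $\theta=0$.

In case (ii) we get in the same way a lift $\theta:N'\to L$, and it is enough to show
that $\theta(\bar a_j)=0$ for $a_j\in I$. These are elements of $J$ of negative degree.
By (b), we may suppose that $\deg a_1=\frac12$ and that $\theta(\bar a_j)=\xi_jg$, where
$0\ne g\in J_{-1/2}$ and $\xi_j\in K$. Put $v=\sum\xi_jb_j\in I'$, so that
$\theta\circ A=g\,\omega(\,\cdot\,,v)$ on $I$. As $A$ kills $Q^\vee\subset I$, the vector
$v$ is orthogonal to $Q^\vee$. This says that $\bar v$ has no component in $Q$, so
$\bar v\in\fm N$.

Apply (1.4) to $a_j,v,a_1,b_1$, with $f_i=X_i$. Since $\bar a_j\in\fm N'$, the
determinant can be taken in $N'\cdot N\cdot N\cdot N$. The Pfaffian is the constant
$\xi_j$. So $\xi_j=0$ by $(**)$.\qed

\stat{3.6}{Corollary}
$\dim G\otimes k(\fp)\le1$ for every homogeneous prime $\fp$ of height two.

\pf
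Otherwise the dimension is two, and (3.3) gives a non-zero map
$\wedge^2G\otimes\wedge^2G\to H$ of degree zero. Fix the second argument to be a suitable
product of two generators of $N$. This product has degree $\le-2$ by (3.2). We obtain a
non-zero map $G\otimes G\to H$ of degree $\le-2$, contrary to (3.5)(i).\qed

\stat{3.7}{Lemma}
The module $G'$ is torsion. Either $w=m=0$, or $w=m+1$ and $W\to N''$ is onto at every
point of $U$.

\pf
We have $G=\coker(\Lambda\to G'\oplus N'')$. Since $G$ is torsion,
$w\ge s:=m+\rk G'$. Suppose that $w=s>0$. By (3.4), the map
$\Lambda\to(G'\oplus N'')^{\vee\vee}$ is an isomorphism in codimension one, hence an
isomorphism. This is impossible, as it factors through $\fm N$. So either $w=s=0$, or
$$w\ge m+\rk G'+1 .$$
This proves the lemma when $w\le1$.

Let $w\ge2$. Suppose that $W$ has a basis vector of degree $-1$. Its image lies in
$\fm N'$. Apply (1.4), with $f_i=X_i$, to this vector, its partner and another symplectic
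pair in $W$. The Pfaffian is $1$, which contradicts $(**)$. So all basis vectors of $W$
have degree $\pm\eps$.

Take a point $p$ of $U$ over $\bar K$. Both (1.4) and $(**)$ remain valid over $\bar K$,
and we may choose coordinates with $p=(1,0,0,0)$. Let $m_p$ be the rank of
$W(p)\to N''(p)$. Any four vectors in the kernel of this map are the values at $p$ of
elements $v_1,\dots,v_4\in W$ of degree $\eps$. The $N''$-component of $\bar v_i$ lies in
$(X_1,X_2,X_3)N''$. The generators of $N'$ have degree $\le-2-\eps$. Hence
$$\bar v_i=X_0^{2+2\eps}v_{i0}+X_1v_{i1}+X_2v_{i2}+X_3v_{i3},\qquad
v_{i0}\in N',\quad v_{ij}\in N .$$
By (1.4) and $(**)$, $\Pf(v_1,\dots,v_4)\in(X_0^{2+2\eps},X_1,X_2,X_3)$. Its degree is
$4\eps<2+2\eps$, so it vanishes at $p$. Thus $\omega$ has rank $\le2$ on a subspace of
codimension $m_p$ in $W(p)$. This forces $2w-2m_p\le2$. Altogether,
$$m+\rk G'+1\le w\le m_p+1\le m+1,$$
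and equality holds throughout.\qed

\stat{3.8}{Lemma}
If $N'\ne0$, there are a general basis and a homogeneous prime $\fp$ of height two for
which $G'\to G\otimes k(\fp)$ is not zero.

\pf
We first arrange that $\Supp G'\cap\Supp G''$ is a finite subset of $\PP^3$. Note that
$G'$ does not depend on the basis of $W$, and that its support has dimension $\le2$ in
$\PP^3$ by (3.7). There is nothing to do if $m=0$.

Let $m\ge1$, so that $w=m+1\ge2$. Start from a general basis with all $\deg a_j\le0$, and
call its Lagrangian $\Lambda_0$. By the proof of (3.7), $\Lambda_0$ is generated in
degree $-\eps$ and $W/\Lambda_0$ in degree $\eps$. For $\lambda\in W_\eps$ not in
$\Lambda_0$, the form $\omega(\,\cdot\,,\lambda)$ on $\Lambda_0$ is non-zero and has
constant coefficients. So
$$\Lambda_\lambda=(\Lambda_0\cap\lambda^\perp)\oplus S\lambda$$
is the Lagrangian of an admissible basis with $a_1=\lambda$.

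At a geometric point $p$, let $R_p\subset W(p)$ be the orthogonal of the kernel of
$W(p)\to N''(p)$. It has dimension $m=w-1$. For any Lagrangian $\Lambda$, the fibre
$G''(p)$ has the same dimension as $R_p\cap\Lambda(p)$. The evaluation $W_\eps\to W(p)$
is onto. We estimate the codimension of the set of $\lambda$ with
$R_p\cap\Lambda_\lambda(p)\ne0$.

\smallskip
If $R_p\cap\Lambda_0(p)=0$, such a $\lambda$ has $\lambda(p)=x+u$, with $x\in R_p$,
$u\in\Lambda_0(p)$ and $\omega(x,u)=0$. This is a non-trivial equation on the hyperplane
$R_p\oplus\Lambda_0(p)$. So the codimension is at least two.

If $R_p\cap\Lambda_0(p)$ is a line, then $\lambda(p)$ must lie in $R_p+\Lambda_0(p)$ or
be orthogonal to this line. So the codimension is at least one. By (3.4), these $p$ form
a set of dimension $\le1$ in $\PP^3$.

By (3.6), there are only finitely many other points of $\PP^3$.

\smallskip
Leaving out these last points, the pairs $(p,\lambda)$ with $p\in\Supp G'$ and
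$R_p\cap\Lambda_\lambda(p)\ne0$ form a set of dimension $\le\dim W_\eps$. As $K$ is
infinite, some $\lambda$ defined over $K$ makes $\Supp G'\cap\Supp G''$ finite. Now make
the corresponding basis general as in (3.1). Finiteness of the intersection is an open
condition on the coefficients of the $h_j$ and holds at $h_j=0$, so it persists.

Let $\Lambda_1=\ker(\Lambda\to N'')$. It is reflexive of rank $w-m\le1$, hence free. The
image of $G'$ in $G$ is $G_1=\coker(I\oplus\Lambda_1\to N')$. On $U$ it is the cokernel
of a map of bundles
$$(I/Q^\vee)\oplus\Lambda_1\to N',$$
whose source has rank $\rk N'+1$. Suppose that this map were onto. The kernel of
$I\oplus\Lambda_1\to N'$ on $U$ would be an extension of a line bundle by $Q^\vee$, and
would have no $H^1$. Then $I\oplus\Lambda_1\to N'$ would be onto as a map of modules. But
its image lies in $\fm N'$, and $N'\ne0$.

So the support of $G_1$ in $\PP^3$ is not empty. By the codimension bound for maximal
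minors, it contains a curve. Let $\fp$ be the prime of an irreducible such curve. It lies
in $\Supp G'$, hence not in $\Supp G''$. Therefore $G'_\fp$ maps onto $G_\fp\ne0$.\qed

\stat{3.9}{Theorem}
If $\E$ is generic, then $H^1(\E(l))=0$ for all $l\le-2$.

\pf
Otherwise $N'\ne0$. Choose the basis and $\fp$ as in (3.8). Then $V=G\otimes k(\fp)$ has
dimension one by (3.6), while $\NN$ has dimension two.

Let $D\in\D$ be homogeneous of degree $\le1$, with $D\alpha=0$ in $F^*G$. We claim that
$\rho(D)=0$. Taking $D_2=D$ in (3.3), we get a map $G\otimes G\to H$ of degree $\le1$. By
(3.7) and (3.5)(ii), it vanishes on $G'\otimes G$. Since the image of $G'$ spans $V$, we
get $\iota=0$. So $\rho(D_1)\wedge\rho(D)=0$ for all $D_1$, and the claim follows because
$\rho$ is onto.

The truncation $(F^*N)_{\ge0}$ is a sum of modules $\fm^d(d)$, which are generated in
degree zero with linear relations. The truncation $(F^*(I\oplus\Lambda))_{\ge0}$ is
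generated in degrees $\le1$, since $2\deg a_j\le1$. So $(F^*G)_{\ge0}$ has generators in
degree zero and relations in degrees $\le1$. As $\D_{\ge0}$ is generated in degree zero,
the kernel of the surjection $\D_{\ge0}\to(F^*G)_{\ge0}$ is generated in degrees $\le1$.
By the claim, $\rho$ kills this kernel.

Therefore $\rho:\D_\fp\to\NN$ factors through $(F^*G)_\fp$. As $\fp$ kills $\NN$, it
factors through the one-dimensional space $F^*V$. But $\rho$ is onto and $\dim\NN=2$.
This is a contradiction.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\sect{4}
Let $\MM=\MM(c_1,n)$ be the moduli scheme over $k$, with $c_1=0$ or $-1$. We use the
following standard facts ([M], [H-L, \S\S4.3, 4.5]). A universal family exists \'etale
locally on $\MM$, and its Kodaira--Spencer map identifies the tangent space at $\E$ with
$H^1(\End\E)$. The completed local ring at $\E$ is a power series ring in $h^1(\End\E)$
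variables modulo at most $h^2(\End\E)$ equations. By Riemann--Roch,
$$h^1(\End\E)-h^2(\End\E)=8n-3+2c_1 .$$
Recall also Rao's theorem [R, 2.4 and 2.5] that $h^2(\End\E)=0$ if and only if $\E$ is of
instanton type. Being of instanton type is an open condition. So a component which
contains such a bundle is generically smooth, of dimension $8n-3+2c_1$.

\stat{4.1}{Theorem}
In characteristic two, an irreducible component of $\MM(c_1,n)$ is generically reduced if
and only if it contains a bundle with $H^1(\E(-2))=0$.

\pf
One direction has just been recalled. Suppose that the component is generically reduced.
Then it has a non-empty open subset along which $\MM$ is smooth. Take an integral scheme
$Y$, \'etale over this subset, which carries a universal family. The Kodaira--Spencer map
is an isomorphism at each closed point of $Y$. After shrinking $Y$ so that cohomology
commutes with base change, it is also an isomorphism at the generic point.

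Let $\E$ be the generic fibre of the family, a bundle over $K=k(Y)$. By (2.3), it becomes
generic over $K(t)$. By (3.9), $H^1(\E(-2))=0$. The same then holds at a general closed
point of $Y$.\qed

\stat{4.2}{Theorem}
In characteristic two, $\MM(c_1,n)$ is smooth at $\E$ if and only if $H^1(\E(-2))=0$.

\pf
If $H^1(\E(-2))=0$, smoothness is Rao's theorem. Conversely, let $\MM$ be smooth at $\E$.
By (4.1), the component through $\E$ contains a bundle of instanton type, so it has
dimension $8n-3+2c_1$. This number then equals $h^1(\End\E)$. Hence $h^2(\End\E)=0$, and
$\E$ is of instanton type.\qed

\stat{4.3}{Theorem}
In characteristic two, the local ring of $\MM(0,n)$ at $\E$ is reduced if and only if
$\E$ is a mathematical instanton.

\pf
Instantons are smooth points. Suppose that the local ring at $\E$ is reduced. Choose a
reduced affine \'etale neighbourhood $(\Spec R,y)$ of $\E$, all of whose components pass
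through $y$, with a universal family $\E_R$ such that $\wedge^2\E_R\cong\OO$. By (4.1),
the fibres over the generic points of $\Spec R$ are instantons.

Let $\E'_R$ be the base change of $\E_R$ by the Frobenius of $R$. Let $f$ be the
$R$-morphism of $\PP^3_R$ which squares the coordinates, so that $F^*\E_R=f^*\E'_R$. The
monomial $X_0X_1X_2X_3$ gives a direct summand $\OO(-2)$ of $f_*\OO$ (compare [R, 2.1]).
By the projection formula, we get a split surjection
$$\pi:H^1(F^*\E_R)\to H^1(\E'_R(-2)),$$
which is compatible with base change in $R$.

By stability, $\E'_R(-2)$ has no sections on any fibre. So its cohomology is computed by
a complex of finite projective $R$-modules which starts in degree one. In particular,
$H^1(\E'_R(-2))$ is a submodule of a projective module. It vanishes at the generic points
and $R$ is reduced, so it is zero. Hence $\pi(\alpha(\E_R))=0$.

Restrict to a tangent vector $\Spec k[\eta]\to\Spec R$ at $y$, where $\eta^2=0$. The
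Frobenius of $k[\eta]$ factors through $k$, so $\E'_R$ and $F^*\E_R$ restrict to constant
families. The class $\alpha(\E_R)$ restricts to $\alpha(\E)+\eta\alpha_1$ with
$\alpha_1\in H^1(F^*\E)$, and we get $\pi(\alpha(\E))=\pi(\alpha_1)=0$.

In characteristic two, $d/d\eta$ is a derivation of $k[\eta]$. By (2.1), the class of
$\alpha_1$ in $H^1(F^*\E)/k\alpha(\E)=H^1(\End\E)$ is the given tangent vector. As the
tangent vector is arbitrary, $\pi$ vanishes on all of $H^1(F^*\E)$. But $\pi$ maps this
space onto a space of dimension $h^1(\E(-2))$. So $\E$ is an instanton.\qed

\stat{4.4}{Corollary}
In characteristic two, the bundles in $\MM(0,n)$ which are not instantons form a union of
irreducible components, each of them generically non-reduced.

\pf
Suppose that every component through $\E$ contains an instanton. Then the local ring at
$\E$ has dimension $8n-3=h^1(\End\E)-h^2(\End\E)$, so it is a complete intersection. It
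is generically reduced, hence reduced, and $\E$ is an instanton by (4.3). So every other
bundle lies on a component without instantons, and (4.1) applies to that component.\qed

\stat{4.5}{Remarks}
The proof of (4.3) uses $c_1=0$, since it needs $H^1(\E(-2))$ to occur in the degree zero
part of $H^1_*(F^*\E)$. When $c_1=-1$, a bundle which is not of instanton type is a
singular point by (4.2). If all the components through it contain bundles of instanton
type, we make no claim about nilpotents in its local ring. We have not determined the
multiplicities of the non-reduced components, and our results say nothing about the
irreducibility of the instanton locus in characteristic two.

\bigskip\noindent\underline{\bf References:}
\par\smallskip\noindent
[A-L] Ang\'eniol, B. and Lejeune-Jalabert, M., {\sl Calcul diff\'erentiel et classes
caract\'eristiques en g\'eom\'etrie alg\'ebrique,} Travaux en Cours {\bf 38}, Hermann,
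Paris (1989).
\par\noindent
[B-H] Barth, W. and Hulek, K., {\sl Monads and moduli of vector bundles,} Manuscripta
Math. {\bf 25} (1978), 323--347.
\par\noindent
[B-F] Buchweitz, R.-O. and Flenner, H., {\sl A semiregularity map for modules and
applications to deformations,} Compositio Math. {\bf 137} (2003), 135--210.
\par\noindent
[D-K] Dolgachev, I. and Kanev, V., {\sl Polar covariants of plane cubics and quartics,}
Adv. Math. {\bf 98} (1993), 216--301.
\par\noindent
[G-H] Griffiths, P. and Harris, J., {\sl Infinitesimal variations of Hodge structure
(II): an infinitesimal invariant of Hodge classes,} Compositio Math. {\bf 50} (1983),
207--265.
\par\noindent
[H-L] Huybrechts, D. and Lehn, M., {\sl The geometry of moduli spaces of sheaves,} second
edition, Cambridge University Press (2010).
\par\noindent
[J-M] Jardim, M. and Muniz, A., {\sl Rank-two reflexive sheaves on the projective space
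with second Chern class equal to four,} arXiv:2312.05509.
\par\noindent
[K] Kleppe, J.O., {\sl Moduli spaces of reflexive sheaves of rank 2,} arXiv:0803.1077.
\par\noindent
[L] Lavrov, A., {\sl A new non-reduced moduli component of rank 2 semistable sheaves on
$\PP^3$,} arXiv:2012.05611.
\par\noindent
[M] Maruyama, M., {\sl Moduli of stable sheaves II,} J. Math. Kyoto Univ. {\bf 18}
(1978), 557--614.
\par\noindent
[P] Petrov, A., {\sl Non-decomposability of the de Rham complex and non-semisimplicity of
the Sen operator,} arXiv:2302.11389.
\par\noindent
[R] Rao, A.P., {\sl Mathematical instantons in characteristic two,}
arXiv:alg-geom/9711027.

\end{document}
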